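\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Generators of $D$--modules over singular rings]{Generators of $D$--modules over singular rings in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
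Let $S$ be a polynomial or formal power series ring over a field of characteristic $p>0$, and let $R$ be the ring of invariants of a finite group acting linearly on $S$. The order of the group may be divisible by $p$. We prove that for every $f\in R$ the localization $R_f$ is generated by $\frac1f$ over the ring of differential operators of $R$. We prove the same for all rings of finite $F$-representation type, graded or not, and answer a question of Takagi and Takahashi. For the latter rings, and for invariants of polynomial rings, we also show that $R_f$ has finite length. In particular, local cohomology modules of modular rings of invariants have finitely many associated primes. In contrast, over a strongly $F$-regular hypersurface $R_f$ need not even be finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian ring containing a field $k$ of characteristic $p>0$, and let $D_{R|k}$ be its ring of $k$-linear differential operators. We write $D_R$ when $k=\mathbb F_p$. Every localization $R_f$ is a left $D_{R|k}$--module. Alvarez-Montaner, Blickle and Lyubeznik \cite[Thm.~1.1]{ABL} discovered that this module is generated by $\frac1f$ when $R$ is a polynomial or power series ring over $k$, a statement that fails in characteristic zero. We are concerned here with the following question: \emph{Which singularities may $R$ have if $\frac1f$ is still to generate $R_f$ for every $f$?}

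The theorem of \cite{ABL} was extended to all $F$-finite regular rings by Blickle, Musta\c t\u a and Smith \cite{BMS}, and to direct summands of such rings by \`Alvarez Montaner, Huneke and N\'u\~nez-Betancourt \cite{AHN}. Takagi and Takahashi \cite[Cor.~2.10]{TT} proved it for \emph{graded} rings of finite $F$-representation type (FFRT). Their proof uses degrees to show that a certain chain of modules stabilizes, and they asked whether the chain stabilizes in the absence of a grading \cite[Question~2.8]{TT}. Direct summands of regular rings and graded rings with FFRT are also the two classes for which the finiteness theorems of Bernstein--Sato theory are established in \cite{JNQ}.

These classes miss some very natural rings. For example, Hashimoto and Singh \cite[\S3]{HS} found a subgroup $G\subseteq \GL_3(k)$ of order $9$, in characteristic $3$, such that $k[x_1,x_2,x_3]^G$ does not have FFRT and is not $F$-pure. In particular it is not a direct summand of a regular ring. Our main result covers all rings of invariants of this kind, and it removes the grading from the theorem of Takagi and Takahashi.

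\begin{theorem}\label{T1}
Let $R$ and $D$ be as in one of the following two cases.
\begin{itemize}
\item[(a)] $R=S^G$ and $D=D_{R|k}$, where $k$ is any field of characteristic $p>0$, the ring $S$ is $k[x_1,\dots,x_d]$ or $k[[x_1,\dots,x_d]]$, and $G$ is any finite subgroup of $\GL_d(k)$.
\item[(b)] $R$ is an $F$-finite ring whose completions at maximal ideals have FFRT, and $D=D_R$.
\end{itemize}
Then $R_f=D\cdot\frac1f$ for every $f\in R$.
\end{theorem}

The trivial group in (a) gives \cite[Thm.~1.1]{ABL}, which we use in the proof. The conclusion passes to $F$-finite pure subrings and may be checked on completions (Corollary \ref{cor.pure}).

In the regular case $R_f$ also has finite length as a $D$--module \cite{Bo,Ly}. For singular rings this is known for direct summands \cite{AHN} and for strongly $F$-regular graded algebras with FFRT over a perfect field \cite{AHJNTW}. Our second result extends this as well.

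\begin{theorem}\label{T2}
Let $R$ and $D$ be as in Theorem \ref{T1}, and in case \textup{(a)} assume that $S$ is the polynomial ring. Then every localization $R_f$ and every local cohomology module $H^i_I(R)$ has finite length as a $D$--module. In particular, $H^i_I(R)$ has finitely many associated primes.
\end{theorem}

In case (b) the last assertion is known \cite{TT,HN,DQ,QG}. In case (a), to our knowledge, it was available only when $S^G$ is a direct summand of a regular ring or has FFRT.

Section \ref{sec.prelim} gathers the tools we need. Section \ref{sec.inv} contains a short proof of Theorem \ref{T1}(a). The operators used there are obtained by differentiating along the fixed space of a subgroup and then taking the trace up to $G$. In Section \ref{sec.length} we show that the same operators suffice for finite length. This proof is harder, and it proceeds by induction on both the group and the support.

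In Section \ref{sec.ffrt}, which is independent of Sections \ref{sec.inv} and \ref{sec.length}, we prove case (b) of both theorems. The finiteness theorems of Gabber and Blickle--B\"ockle for Cartier modules take the place of the grading.

In Section \ref{sec.ex} we show that two natural extensions of Theorem \ref{T1} are false in every characteristic $p$. The action of $G$ cannot be allowed to be non-linear, and FFRT cannot be replaced by strong $F$-regularity.

\section{Differential operators and Cartier modules in characteristic $p>0$}\label{sec.prelim}

All commutative rings in this paper are Noetherian of characteristic $p$. We write $F^e_*M$ for the $R$--module $M$ with scalars restricted along $r\mapsto r^{p^e}$. The ring $R$ is \emph{$F$-finite} if $F_*R$ is finitely generated. A product of two subsets, such as $EL$, always denotes the additive span of the products.

\subsection{Differential operators and torsion}
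Put $D_R^{(e)}=\End_{R^{p^e}}(R)$. Then $D_{R|k}\subseteq\bigcup_eD^{(e)}_R$, with equality if $R$ is $F$-finite and $k$ is perfect \cite[1.4.8, 1.4.9]{Ye}. An operator $\delta\in D_R^{(e)}$ acts on $R_f$ by $\delta(r/f^{np^e})=\delta(r)/f^{n p^e}$.

More generally, let $E\supseteq R$ be a ring each element of which commutes with $R^{p^e}$ for some $e$, and let $N$ be an $E$--module. The same formula makes $N_h$ an $E$--module for $h\in R$. For an ideal $J\subseteq R$, the set $\Gamma_J(N)$ of elements killed by a power of $J$ is an $E$--submodule. We say that $N$ is \emph{$J$-torsion} if $\Gamma_J(N)=N$.

Suppose that $N$ is simple and that $\fp$ is an associated prime of $N$. Each $\Gamma_J(N)$ is $0$ or $N$. Hence $N$ is $\fp$-torsion and the elements of $R\setminus\fp$ act injectively on $N$. Thus $\fp$ is the only associated prime, and we call it \emph{the prime of $N$}.

It follows that a module of finite length has finitely many associated primes. Since $H^i_I(R)$ is computed by the \v Cech complex, it suffices in Theorem \ref{T2} to prove the statement about $R_f$.

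\subsection{Polynomial and power series rings}
Let $A=k[x_1,\dots,x_d]$ or $k[[x_1,\dots,x_d]]$. Define operators $\partial^{[a]}$, $a\in\mathbb N^d$, by $s(x+w)=\sum_a\partial^{[a]}(s)w^a$. They span a commutative $k$-algebra $U$, and they form a basis of $D_{A|k}=AU$ as a left $A$--module. The Leibniz rule reads
\[
\partial^{[a]}\circ s=\sum_{b+c=a}\partial^{[b]}(s)\,\partial^{[c]}.
\]
It shows that $OU$ is a ring whenever $O\subseteq A$ is a $U$-stable subalgebra. We use three known results.

\begin{theorem}\label{thm.regular}
Let $A$ be as above and let $0\neq f\in A$.
\begin{itemize}
\item[(a)] \textup{(\cite[Thm.~1.1]{ABL})} $A_f=AU\cdot\frac1f$.
\item[(b)] \textup{(\cite[Prop.~3.2]{Bo})} If $A$ is the polynomial ring, then $A_f$ has finite length over $D_{A|k}$.
\item[(c)] \textup{(Kashiwara's equivalence, \cite{Ha})} Let $k$ be algebraically closed, let $X$ and $Y=(Y_1,\dots,Y_c)$ be finite sets of variables, and let $\Delta=H^c_{(Y)}(k[Y])$. Every simple $(Y)$-torsion module over $D_{k[X,Y]}=D_{k[X]}\otimes_kD_{k[Y]}$ has the form $N_0\otimes_k\Delta$ with $N_0$ a simple $D_{k[X]}$--module.
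\end{itemize}
\end{theorem}

\subsection{Cartier modules}
An additive endomorphism $\kappa$ of an $R$--module $Z$ is \emph{$p^{-1}$-linear} if $\kappa(r^pz)=r\kappa(z)$. Let $R$ be $F$-finite and let $Z$ be finitely generated. By \cite[Lemma 13.1]{Ga} (see also \cite[\S2]{BB}) the chain of images $\kappa^e(Z)$ stabilizes. By \cite[Main Theorem]{BB}, in any descending chain of $\kappa$-stable submodules, $\kappa$ is nilpotent on all but finitely many successive quotients. In particular, the submodules $N$ with $\kappa(N)=N$ satisfy the descending chain condition.

We need these facts for several maps at once. Part (a) below is also a special case of a result of Blickle \cite{Bl}.

\begin{lemma}\label{lem.cartier}
Let $R$ be $F$-finite, and let $\kappa_1,\dots,\kappa_r$ be $p^{-1}$-linear endomorphisms of a finitely generated $R$--module $Z$. For a submodule $N$ put $C(N)=\sum_i\kappa_i(N)$.
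\begin{itemize}
\item[(a)] The chain $Z\supseteq C(Z)\supseteq C^2(Z)\supseteq\cdots$ stabilizes.
\item[(b)] The submodules $N$ with $C(N)=N$ satisfy the descending chain condition.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the module $Z[t]$ over the $F$-finite ring $R[t]=R[t_1,\dots,t_r]$. Define $\kappa(z\,t^{pa}t_i)=\kappa_i(z)t^a$ for $a\in\mathbb N^r$, and $\kappa(z\,t^b)=0$ for all other monomials $t^b$. Then $\kappa$ is $p^{-1}$-linear and $\kappa(N[t])=C(N)[t]$ for each submodule $N\subseteq Z$. So both assertions follow from the case of one map.
\end{proof}

\subsection{Pure subrings}
For split maps the following observation is due to \cite{AHN}.

\begin{lemma}\label{lem.pure}
Let $R\to S$ be a pure ring homomorphism with $R$ $F$-finite, and let $f\in R$. If $\frac1f$ generates $S_f$ over $\bigcup_eD_S^{(e)}$, then it generates $R_f$ over $D_R$.
\end{lemma}

\begin{proof}
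Given $n$, choose $\delta\in D_S^{(e)}$ with $\delta(\frac1f)=\frac1{f^n}$. After enlarging $q=p^e$ we have $\delta(f^{q-1})=f^{q-n}$ in $S$. Thus there is an $R$-linear map $F^e_*R\to F^e_*S$ taking $f^{q-1}$ to $f^{q-n}$. As $F^e_*R$ is finitely presented, this says that a certain finite system of linear equations with coefficients in $R$ has a solution in $S$. By purity it has a solution in $R$. This solution is an operator $\delta'\in D_R^{(e)}$ with $\delta'(f^{q-1})=f^{q-n}$, so that $\delta'(\frac1f)=\frac1{f^n}$.
\end{proof}

\section{The case of a ring of invariants of a finite group}\label{sec.inv}

Let $V=k^d$, let $G\subseteq\GL(V)$ be finite, and let $S$ be the ring $k[V]$ of polynomials on $V$ or its completion $k[[V]]$. The group acts on $D_{S|k}$ by conjugation. For subgroups $K\le H$ we write $\Tr_K^H=\sum_{g\in H/K}g$ for the trace from $K$-invariants to $H$-invariants, of functions and of operators alike. The notation $K<H$ means that $K$ is a proper subgroup.

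For $H\le G$ let $U_H\subseteq U$ be the algebra of constant coefficient operators along the fixed space $V^H$. It is spanned by the $\partial^{[a]}$ that occur in the expansion of $s(v+w)$ in coordinates of $w\in V^H$. Translations by $V^H$ commute with $H$, so these operators are $H$-invariant. In particular they preserve $S^H$. We put
\[
B_H=S^HU_H,\qquad E_H=\sum_{K\le H}\Tr_K^H(B_K).
\]
Then $B_H$ is a ring, and $B_H\subseteq B_K$ for $K\le H$.

\begin{lemma}\label{lem.E}
$E_H$ is a ring of $H$-invariant operators containing $B_H$, and $E_1=D_{S|k}$. For $K\le H$ and $g\in G$ we have
\[
E_H\subseteq E_K,\qquad \Tr_K^H(E_K)\subseteq E_H,\qquad gE_Hg^{-1}=E_{gHg^{-1}}.
\]
\end{lemma}

\begin{proof}
The second inclusion is the transitivity of the trace, and the statements about $E_1$ and about conjugates are clear. For $L\le H$ and $b\in B_L$, Mackey's formula gives
\[
\Tr_L^H(b)=\sum_{g\in K\backslash H/L}\Tr^K_{K\cap gLg^{-1}}(gbg^{-1}).
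\]
This lies in $E_K$ because $gbg^{-1}\in B_{K\cap gLg^{-1}}$. Hence $E_H\subseteq E_K$.

If $L\le K$, $b\in B_K$ and $c\in B_L$, then $b\Tr_L^K(c)=\Tr_L^K(bc)\in E_K$. So $B_KE_K\subseteq E_K$. For $\delta\in E_H\subseteq E_K$ we get $\Tr_K^H(b)\delta=\Tr_K^H(b\delta)\in E_H$. Thus $E_H$ is closed under products.
\end{proof}

Let $\rho_H$ be the restriction map from $S$ to $\overline S_H=k[V^H]$, respectively $k[[V^H]]$. It commutes with $U_H$. We set
\[
O_H=\rho_H(S^H),\qquad I_H=S^H\cap\ker\rho_H,\qquad \ft_H=\sum_{K<H}\Tr_K^H(S^K).
\]
Both $O_H$ and $I_H$ are $U_H$-stable, and $\ft_H$ is an ideal of $S^H$. Part (a) of the next lemma is well known in modular invariant theory; see Fleischmann \cite{Fl}.

\begin{lemma}\label{lem.transfer}
Let $H$ be a $p$-group. Then
\begin{itemize}
\item[(a)] $I_H^n\subseteq\ft_H\subseteq I_H$ for some $n$;
\item[(b)] $O_H$ is a direct summand of $\overline S_H$ as an $O_H$--module.
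\end{itemize}
\end{lemma}

\begin{proof}
All the objects in the power series case arise from those in the polynomial case by tensoring with the completion of $k[V]^H$ at its homogeneous maximal ideal. So we may assume $S=k[V]$. For (b) it is enough to show that the finite extension $O_H\subseteq\overline S_H$ is flat, since a finite faithfully flat extension of Noetherian rings splits. Flatness and (a) can be checked after extending the field, so we assume $k$ algebraically closed.

(a) If $v\in V^H$ and $K<H$, then $\Tr_K^H(s)(v)=[H:K]\,s(v)=0$. Now let $v$ have stabilizer $K<H$. Choose $s\in S$ with value $1$ at $v$ and $0$ at the other points of the orbit $Hv$. The $K$-invariant $\prod_{g\in K}gs$ has the same values on $Hv$, so its trace has value $1$ at $v$. Hence the zero set of $\ft_H$ in $V$ is $V^H$. As $\Spec S\to\Spec S^H$ is finite and surjective, (a) follows from the Nullstellensatz.

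(b) The morphism $V^H\to\Spec O_H$ is flat on a non-empty open set. Translations by elements of $V^H$ preserve $S^H$, and hence $O_H$. So the flat locus is invariant under all translations, and it is the whole of $V^H$.
\end{proof}

The operators in $E_G$ restrict to $k$-linear differential operators on $S^G$. Theorem \ref{T1}(a) is therefore a consequence of the case $H=G$ of the following.

\begin{theorem}\label{thm.inv}
Let $0\ne f\in S^G$. Then $(S^H)_f=E_H\cdot\frac1f$ for every $H\le G$.
\end{theorem}

\begin{proof}
We use induction on $|H|$. Put $M=(S^H)_f$ and $L=E_H\cdot\frac1f$, an $S^H$--submodule of $M$. Since $\frac1f$ is invariant, for $K<H$ we have
\begin{equation}\label{eq.ind}
L\supseteq\Tr_K^H(E_K)\cdot\tfrac1f=\Tr_K^H\big(E_K\cdot\tfrac1f\big)=\Tr_K^H\big((S^K)_f\big).
\end{equation}
If $H$ is not a $p$-group, take for $K$ a Sylow $p$-subgroup. Its index is invertible, so the right hand side is $M$.

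Let $H$ be a $p$-group. By \eqref{eq.ind} and Lemma \ref{lem.transfer}(a), $L\supseteq\ft_HM\supseteq I_H^nM$. If $f\in I_H$, then $I_H^nM=M$ and we are done. Otherwise $\bar f=\rho_H(f)$ is not zero. By Theorem \ref{thm.regular}(a), the $\overline S_H$--module $(\overline S_H)_{\bar f}$ is generated by the elements $u(1/\bar f)$ with $u\in U_H$. These elements lie in $(O_H)_{\bar f}$. Applying the localization of an $O_H$-linear retraction $\overline S_H\to O_H$, we see that they generate $(O_H)_{\bar f}=M/I_HM$ over $O_H$. They are the images of the elements $u(1/f)\in L$, so $M=L+I_HM$. Iterating, we obtain $M=L+I_H^nM=L$.
\end{proof}

\section{Finite length over a ring of invariants}\label{sec.length}

We keep the notation of Section \ref{sec.inv}, with $S=k[V]$ and $R=S^G$. For $0\neq f\in R$ the module $R_f$ is an $E_G$--submodule of $S_f$. So case (a) of Theorem \ref{T2} follows from the next result, whose proof occupies this section.

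\begin{theorem}\label{thm.invlength}
For every non-zero $f\in S$, the $E_G$--module $S_f$ has finite length.
\end{theorem}

The formation of $E_G$ commutes with field extensions. We may therefore assume throughout the section that \emph{$k$ is algebraically closed and uncountable}.

\subsection{Modules supported on the fixed space}
The first lemma adapts a standard argument for finite normalizing extensions of rings (cf.\ \cite{FJ}).

\begin{lemma}\label{lem.insep}
Let $q$ be a power of $p$ and let $P=k[x_1^q,\dots,x_n^q]$. Let $O$ be a $U$-stable subalgebra of $k[x_1,\dots,x_n]$ containing $P$. Then every simple $OU$--module $N$ has finite length over $T=PU$.
\end{lemma}

\begin{proof}
List the monomials with all exponents less than $q$ in order of increasing degree. The $P$-spans of the initial segments of the list form a filtration of $k[x_1,\dots,x_n]$ by $T$--submodules whose quotients are isomorphic to $P$. The $T$--module $P$ is simple, because $T$ maps onto $D_P$. Hence the $T$--submodule $O$ has a filtration $0=O_0\subset\dots\subset O_m=O$ with $O_i/O_{i-1}\cong P$.

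Let $o_i\in O_i$ correspond to $1\in P$, so that $\partial^{[a]}(o_i)\in O_{i-1}$ for $a\ne0$. Put $T_i=O_iU$. The Leibniz rule gives $to_i-o_it\in T_{i-1}$ for $t\in T$. Therefore the $T_i$ are $T$--bimodules, and $T_i=T_{i-1}+o_iT=T_{i-1}+To_i$.

In particular $N$ is finitely generated over $T$, so it has a simple quotient $L$ over $T$. By adjunction there is a non-zero, hence injective, $OU$-linear map $N\to\Hom_T(OU,L)$. Let $\Phi_i$ be the $T$--submodule of the target consisting of the maps that vanish on $T_i$. Evaluation at $o_i$ is a $T$-linear embedding $\Phi_{i-1}/\Phi_i\to L$. So $N$ has length at most $m$ over $T$.
\end{proof}

\begin{lemma}\label{lem.fixed}
Let $G$ be a $p$-group, let $H\le G$, and let $N$ be a simple $I_G$-torsion $B_H$--module with $\ft_HN=0$. Then every $B_G$--subquotient of $N$ that is killed by $\ft_G$ has finite length.
\end{lemma}

\begin{proof}
By the Leibniz rule $I_HN$ is a submodule of $N$. A power of $I_H$ kills $N$, so $I_HN=0$. Thus $N$ is a simple module over $B_H/I_HB_H=O_HU_H$.

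Put $q=|G|$. Choose linear coordinates $x_i,y_j$ on $V^H$ such that $V^G$ is defined by $y=0$. Set $X_i=x_i^q$, $Y_j=y_j^q$ and $P=k[X,Y]$. Since $\rho_H(\prod_{g\in H}gs)=\rho_H(s)^{|H|}$, we have $P\subseteq O_H$. By Lemma \ref{lem.insep}, $N$ has finite length over $T=PU_H$.

The subalgebra $R^q$ of $q$-th powers is $U_G$-stable. So $\Lambda=R^qU_G$ is a subring of $B_G$, and it acts on $N$ through $T$. Let $b_1,\dots,b_m\in R^q$ be the $q$-th powers of homogeneous generators of positive degree of $k[V/V^G]^G$. They belong to $I_G$. Their restrictions $\bar b_j$ to $V^H$ are homogeneous elements of $k[Y]$, and $k[Y]$ is finite over $k[\bar b]=k[\bar b_1,\dots,\bar b_m]$. By Lemma \ref{lem.transfer}(a) it suffices to prove that the $\Lambda$--module $N$ has the following property.
\begin{itemize}
\item[$(*)$] Every subquotient killed by $b_1^r,\dots,b_m^r$ for some $r$ has finite length.
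\end{itemize}
This property is stable under extensions, so it is enough to prove it for a simple $T$--subquotient $N'$ of $N$.

The operators $\partial^{[a]}$ in a single variable with $0<a<q$ are central and nilpotent in $T$, so they kill $N'$. They generate the kernel of $T\to D_P$. Hence $N'$ is a simple $D_P$--module. It is $(\bar b)$-torsion, and therefore $(Y)$-torsion. By Theorem \ref{thm.regular}(c), $N'=N_0\otimes\Delta$ with $N_0$ simple over $D_{k[X]}$. We grade $\Delta=\bigoplus_{n\ge0}\Delta_n$ so that each $Y_j$ lowers degrees by one, and we place $N_0$ in degree zero.

The ring $\Lambda$ acts on $N'$ through $D_{k[X]}\otimes k[Y]$. Setting $Y=0$ gives a homomorphism $\lambda\mapsto\lambda_0$ of $\Lambda$ onto a subalgebra $\Lambda_0\subseteq D_{k[X]}$. An element $\lambda$ acts on $N'$ as $\lambda_0\otimes1$ plus terms that lower degrees. The algebra $\Lambda_0$ contains all constant coefficient operators in $X$. It also contains each $X_i^q$, which is the image of $(\prod_{g\in G}g\ell)^q$ for any linear form $\ell$ on $V$ extending $x_i$. By Lemma \ref{lem.insep}, applied with $O=k[X]$, the module $N_0$ has finite length over $\Lambda_0$.

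For a $\Lambda$--submodule $L\subseteq N'$ let $\ini(L)$ be the span of the top degree components of its elements. It is stable under $\Lambda_0\otimes1$, and under each $1\otimes\bar b_j$ because $\bar b_j$ is homogeneous. If $L'\subsetneq L$, then $\ini(L')\subsetneq\ini(L)$. If $b_j^rL\subseteq L'$, then $\bar b_j^r\ini(L)\subseteq\ini(L')$. It therefore suffices to prove $(*)$ for $N_0\otimes\Delta$ as a module over $\Lambda_0\otimes k[\bar b]$, with $\bar b_j$ in place of $b_j$. In doing so we may replace $N_0$ by a simple $\Lambda_0$--module $N_1$.

The dimension of $N_1$ is at most countable, so $\End_{\Lambda_0}(N_1)=k$ by Dixmier's form of Schur's lemma. Consequently the submodules of $N_1\otimes\Delta$ are the $N_1\otimes\Delta'$, where $\Delta'$ is a $k[\bar b]$--submodule of $\Delta$. Now $\Delta$ is Artinian over $k[\bar b]$, because it is $(\bar b)$-torsion and the annihilator of $(\bar b)$ in it is finite dimensional. A subquotient of $\Delta$ killed by all the $\bar b_j^r$ is thus finite dimensional. This proves $(*)$.
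\end{proof}

\subsection{Induction on the group}
We prove Theorem \ref{thm.invlength} by induction on $|G|$. The trivial group is covered by Theorem \ref{thm.regular}(b). From now on we assume that $G\neq1$ and that the theorem holds for all proper subgroups.

A \emph{standard module} is one of the form $M=S_f\otimes_kQ$, where $0\ne f\in R$ and $Q$ is a finite dimensional representation of $G$. Operators act on the first factor and $G$ acts diagonally. Let $\cC_H$ be the class of $E_H$--modules isomorphic to subquotients of standard modules. It is closed under subquotients and under localization at elements of $R$. It contains $S_f$ for every non-zero $f\in S$, since $f$ divides $\prod_{g\in G} gf$. By the induction hypothesis, the modules in $\cC_H$ have finite length when $H<G$.

The map $m\mapsto\sum_{g\in H}gm\otimes g$ is an $E_H$-linear embedding of $M$ into $(M\otimes kG)^H$. So every $N\in\cC_H$ can be written as $N=M_1/M_2$, where $M_2\subseteq M_1$ are $E_H$--submodules of $M^H$ for some standard module $M$. We call this an \emph{$H$-invariant presentation}. For an $E_H$--submodule $L\subseteq M^H$ and $K\le H$ we have $E_KL\subseteq M^K$ and
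\begin{equation}\label{eq.trace}
\Tr_K^H(E_KL)=\Tr_K^H(E_K)\,L\subseteq L.
\end{equation}

Suppose that $G$ is not a $p$-group, and let $K$ be a Sylow $p$-subgroup. Then $\Tr_K^G(E_KL)=L$ for every $E_G$--submodule $L\subseteq M^G$. So $L\mapsto E_KL$ preserves strict inclusions, $M^G$ has finite length, and the theorem follows. \emph{For the rest of the section $G$ is a $p$-group.}

\begin{proposition}\label{prop.closed}
Let $H<G$. Every $I_G$-torsion module $N\in\cC_H$ has finite length over $E_G$.
\end{proposition}

\begin{proof}
We use induction on $|H|$, and we may assume that $N$ is simple over $E_H$.

Suppose first that $\Tr_K^H(E_K)N\ne0$ for some $K<H$. Take an $H$-invariant presentation $N=M_1/M_2$ and put $N'=E_KM_1/E_KM_2\in\cC_K$. If the $E_H$-linear map $N\to N'$ were zero, then \eqref{eq.trace} would give $\Tr_K^H(E_K)M_1\subseteq M_2$. So this map is injective. Its image generates $N'$, so $N'$ is $I_G$-torsion. By induction $N'$ has finite length over $E_G$, and so does $N$.

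Otherwise $N$ is simple over $B_H$ and $\ft_HN=0$, so Lemma \ref{lem.fixed} applies. Regard $N$ as an object of $\cC_G$ and take a $G$-invariant presentation $N=M_1/M_2$. Let $(L_i)$ be an ascending or descending chain of $E_G$--modules between $M_2$ and $M_1$. After dropping finitely many terms, $E_KL_i$ is independent of $i$ for every $K<G$. Then \eqref{eq.trace} gives $\ft_GL_i\subseteq L_j$ for all $i,j$. So $(\sum_iL_i)/(\bigcap_iL_i)$ is a subquotient of $N$ killed by $\ft_G$. It has finite length by Lemma \ref{lem.fixed}, and the chain stabilizes. Thus $N$ is Noetherian and Artinian over $E_G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.invlength}]
We show that for every $H<G$, each $N\in\cC_H$ has finite length over $E_G$. The case $H=1$ gives the theorem. We may assume that $N$ is simple over $E_H$, with prime $\fp\subseteq R$. By Noetherian induction on $\fp$ we may also assume the following.
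\begin{itemize}
\item[$(**)$] If $K<G$ and $J\supsetneq\fp$, then every $J$-torsion module in $\cC_K$ has finite length over $E_G$.
\end{itemize}

If $\fp\supseteq\ft_G$, then $\fp\supseteq I_G$ and Proposition \ref{prop.closed} applies. Otherwise there are $K<G$ and $a\in S^K$ with $h=\Tr_K^G(a)\notin\fp$. By transitivity of the trace we can take $K$ maximal, and hence normal in $G$. We write $\Tr=\Tr_K^G$.

Regard $N$ as an object of $\cC_G$, take a $G$-invariant presentation $N=M_1/M_2$, and put $N'=E_KM_1/E_KM_2\in\cC_K$. The group $G/K$ acts on $N'$, compatibly with its action on $E_K$. The $E_G$-linear map $N\to (N')^G$ is injective. Indeed, if $m\in M_1\cap E_KM_2$, then $hm=\Tr(am)\in M_2$ by \eqref{eq.trace}, and $h$ acts injectively on $N$. Moreover $N'$ is generated by the image of $N$, so it is $\fp$-torsion.

As $N'$ has finite length over $E_K$, it has a finite filtration by $G$-stable $E_K$--submodules that cannot be refined. Taking invariants is left exact. So it suffices to show that $Z^G$ has finite length over $E_G$ for each successive quotient $Z$ of the filtration.

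The submodule $\Gamma_{(h)}(Z)$ is $G$-stable, so it is $Z$ or $0$. In the first case $Z$ is $(\fp+hR)$-torsion, and $(**)$ applies. In the second case $Z\subseteq Z_h$, and $Z_h/Z$ has finite length over $E_G$ by $(**)$. Every $z\in Z^G$ equals $\Tr(az/h)$. Hence
\[
Z^G/\Tr(Z)\subseteq\Tr(Z_h)/\Tr(Z).
\]
The right hand side is a quotient of $Z_h/Z$ under the $E_G$-linear map $\Tr$, so it has finite length.

Finally, let $L\ne0$ be an $E_G$--submodule of $Z^G$. Then $E_KL$ is non-zero and $G$-stable, so $E_KL=Z$, and $\Tr(Z)=\Tr(E_K)L\subseteq L$. Thus $\Tr(Z)$ is simple or zero, and $Z^G$ has finite length.
\end{proof}

\section{The case of a ring of finite $F$-representation type}\label{sec.ffrt}

Following Smith and Van den Bergh \cite{SVdB}, a complete local $F$-finite ring $A$ has FFRT if only finitely many isomorphism classes of indecomposable modules occur as summands of the $F^e_*A$. Until Corollary \ref{cor.pure}, $R$ denotes an $F$-finite ring whose completions at maximal ideals have FFRT. This class was introduced by Quinlan-Gallego \cite{QG}. It contains all $F$-finite regular rings and all rings with FFRT in the sense of \cite{TT}, graded or not \cite[\S3]{QG}.

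The set-up below is close to the Frobenius descent of \cite{QG}, where the ascending chain condition for finitely generated unit modules is proved. In particular the first lemma is a variant of results in \cite[\S3]{QG}. We write $\add M$ for the class of direct summands of finite direct sums of copies of $M$.

\begin{lemma}\label{lem.M}
There is a finitely generated $R$--module $M$ that has $R$ as a direct summand and satisfies $F^e_*M\in\add M$ for all $e$.
\end{lemma}

\begin{proof}
Put $M_n=\bigoplus_{e=0}^nF^e_*R$, and let $\Sigma_n$ be the support of the cokernel of the composition map
\[
\Hom_R(M_n,F_*^{n+1}R)\otimes_R\Hom_R(F^{n+1}_*R,M_n)\to\End_R(F_*^{n+1}R).
\]
A prime $\fp$ lies outside the closed set $\Sigma_n$ if and only if $F^{n+1}_*R_\fp\in\add(M_n)_\fp$, and this can be tested after completion. Applying $F_*$ shows that $\Sigma_{n+1}\subseteq\Sigma_n$. By hypothesis no maximal ideal lies in all the $\Sigma_n$. So some $\Sigma_n$ is empty. Then $M=M_n$ satisfies $F_*M\in\add M$, and the lemma follows by induction on $e$.
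\end{proof}

Fix such an $M$, with inclusion $\iota:R\to M$ and projection $\pi:M\to R$. For $n\in\mathbb Z$ let $\cA_n$ be the group of additive maps $\varphi:M\to M$ such that, for all large $e$,
\[
\varphi(r^{p^{e+n}}m)=r^{p^e}\varphi(m)\qquad(r\in R,\ m\in M).
\]
Under composition, $\cA=\bigoplus_n\cA_n$ is a graded ring. It acts on $M_f$ by $\varphi(m/f^{p^{e+n}})=\varphi(m)/f^{p^e}$ for $\varphi\in\cA_n$ and large $e$. We put
\[
\cD=\cA_0,\qquad C_e=\Hom_R(F^e_*M,M)\subseteq\cA_e\quad(e\ge0).
\]
Note that $\pi\cD\iota\subseteq D_R$. Also, for $\varphi\in\cA_n$ we have $C_e\varphi\subseteq C_{e+n}$ when $e$ is large. Since $F^e_*M\in\add M$, for each $e$ we can write
\begin{equation}\label{eq.one}
1=\sum_i\psi_i\varphi_i,\qquad\varphi_i\in C_e,\quad\psi_i\in\Hom_R(M,F^e_*M)\subseteq\cA_{-e}.
\end{equation}

\begin{lemma}\label{lem.descent}
\textup{(a)} $C_{e'}C_e=C_{e+e'}$ for all $e,e'\geq0$.

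\textup{(b)} Let $x$ be an element and $L$ a subset of an $\cA$--module. If $C_ex\subseteq C_eL$ for some $e$, then $x\in\cD L$. In particular, $C_ex=0$ implies $x=0$.
\end{lemma}

\begin{proof}
Clearly $C_{e'}C_e\subseteq C_{e+e'}$. If $\varphi\in C_{e+e'}$, then $\varphi=\sum_i(\varphi\psi_i)\varphi_i$ with $\varphi\psi_i\in C_{e'}$. This proves (a). For (b), $x=\sum_i\psi_i\varphi_ix\in\cA_{-e}C_eL\subseteq\cD L$.
\end{proof}

\subsection{A chain of submodules associated to an element}
Fix $f\in R$ and generators $\kappa_1,\dots,\kappa_r$ of the $R$--module $C_1$. Then $C_1N=\sum_i\kappa_i(N)$ for each $R$--submodule $N$ of an $\cA$--module. The second assertion below answers \cite[Question 2.8]{TT}.

\begin{proposition}\label{prop.chain}
The submodules $J_e=C_e(f^{p^e-1}M)$ of $M$ form a descending chain that stabilizes. For every $R$--module $N$, the same is true of the submodules $\{\varphi(f^{p^e-1})\mid\varphi\in\Hom_R(F^e_*R,N)\}$ of $N$.
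\end{proposition}

\begin{proof}
We have $J_0=M$ and $f^{p^{e+1}-1}=(f^{p-1})^{p^e}f^{p^e-1}$. So Lemma \ref{lem.descent}(a) gives $J_{e+1}=C_1(f^{p-1}J_e)$. Now apply Lemma \ref{lem.cartier}(a) to the maps $\kappa_i\circ f^{p-1}$.

The $e$-th submodule of $N$ in the statement equals $\Hom_R(M,N)J_e$. Indeed, every map $F^e_*R\to N$ extends to $F^e_*M$, and then is a sum of maps factoring through $M$. Conversely, for $\alpha\in\Hom_R(M,N)$, $\varphi\in C_e$ and $m\in M$, the rule $r\mapsto\alpha\varphi(rm)$ is an $R$-linear map $F^e_*R\to N$.
\end{proof}

Let $Z\subseteq M_f$ be the stable value of $\frac1fJ_e=C_e(\frac1fM)$. It is a finitely generated $R$--module with $C_1Z=Z$. If $x\in f^{-p^n}M$, then $C_nx\subseteq\frac1fM$. Hence
\begin{equation}\label{eq.absorb}
\text{for each $x\in M_f$ we have $C_ex\subseteq Z$ for all large $e$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
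We regard $R_f$ as a submodule of $M_f$ via $\iota$. Every element of $M$ is the image of $\iota(1)$ under an endomorphism, so $C_0\cdot\frac1f=\frac1fM$. Therefore $C_e\cdot\frac1f=Z$ for large $e$. Let $x\in R_f$. By \eqref{eq.absorb} and Lemma \ref{lem.descent}(b), $x=\delta(\frac1f)$ for some $\delta\in\cD$. The operator $\pi\delta\iota\in D_R$ then takes $\frac1f$ to $x$.
\end{proof}

\subsection{Finite length}
If $L\subseteq R_f$ is a $D_R$--submodule, then $\pi(\cD L)=L$. So case (b) of Theorem \ref{T2} is a consequence of the following theorem. The passage from $\cA$ to $\cD$ in its proof is modeled on Lyubeznik's passage from $F$--modules to $D$--modules over regular rings \cite[\S5]{Ly}.

\begin{theorem}\label{thm.ffrtlength}
$M_f$ has finite length as a $\cD$--module.
\end{theorem}

\begin{proof}
Call an $R$--submodule $W\subseteq Z$ \emph{fixed} if $C_1W=W$. The fixed submodules satisfy both chain conditions, by Lemma \ref{lem.cartier}(b). So there is a finite chain of fixed submodules from $0$ to $Z$ that cannot be refined. For fixed $W$ the set
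\[
\widetilde W=\{x\in M_f\mid C_ex\subseteq W\text{ for all large }e\}
\]
is an $\cA$--submodule containing $W$. We have $\widetilde Z=M_f$ by \eqref{eq.absorb}, and $\widetilde 0=0$ by Lemma \ref{lem.descent}(b). It is thus enough to show that $N=\widetilde W/\widetilde{W'}$ has finite length over $\cD$ for consecutive members $W'\subset W$ of the chain. We may assume $N\ne0$.

Let $N_0$ be the image of $W$ in $N$. Then $C_1N_0=N_0$, and each $x\in N$ satisfies $C_ex\subseteq N_0$ for large $e$. By Lemma \ref{lem.descent}(b), $N=\cD N_0$. In particular $N$ is finitely generated over $\cD$.

\smallskip
\emph{Step 1. Every non-zero $C_1$-stable $R$--submodule $L\subseteq N$ contains $N_0$.}
If $0\ne x\in L$, then $0\neq C_ex\subseteq L\cap N_0$ for large $e$. Let $L'\subseteq W$ be the preimage of $L\cap N_0$. It is $C_1$-stable and contains $W'$. By Lemma \ref{lem.cartier}(a), for large $e$ the module $C_eL'\subseteq L'$ is fixed. It lies between $W'$ and $W$, and its image $C_e(L\cap N_0)$ in $N$ is non-zero. So it equals $W$, and $N_0\subseteq L$.

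It follows that $N$ is simple over $\cA$. Each $\Gamma_J(N)$ is an $\cA$--submodule. So, as in Section \ref{sec.prelim}, there is a prime $\fp$ such that $N$ is $\fp$-torsion and $R\setminus\fp$ acts injectively on $N$. The $R_\fp$--module $(N_0)_\fp$ therefore has finite length, say $\ell$. Call a $\cD$--submodule $L\subseteq N$ \emph{saturated} if $R\setminus\fp$ acts injectively on $N/L$. Intersections of saturated submodules are saturated.

\smallskip
\emph{Step 2. Chains of saturated submodules have length at most $\ell$.}
It suffices to show that if $L\subsetneq L'$ are saturated, then $(N_0\cap C_eL)_\fp\ne(N_0\cap C_eL')_\fp$ for all large $e$. Take $x\in L'\setminus L$, and let $e$ be so large that $C_ex\subseteq N_0$. Equality would give $h\notin\fp$ with $C_e(h^{p^e}x)=hC_ex\subseteq C_eL$. Then $h^{p^e}x\in L$ by Lemma \ref{lem.descent}(b), so $x\in L$, a contradiction.

\smallskip
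\emph{Step 3. Every maximal $\cD$--submodule $L\subset N$ is saturated.}
Otherwise the simple module $N/L$ is $(h)$-torsion for some $h\notin\fp$. For all large $e$ we then have $h^{p^e}N_0\subseteq L$, and hence $hN_0\subseteq C_eL$. The module $\sum_{j\ge0}C_j(hN_0)\subseteq N_0$ is non-zero and $C_1$-stable, so it equals $N_0$ by Step 1. Finitely many of its summands suffice. For each fixed $j$ and all large $e$ we have $C_eL=C_jC_{e-j}L\supseteq C_j(hN_0)$. So $C_eL\supseteq N_0=C_eN_0$ for large $e$. Lemma \ref{lem.descent}(b) gives $N_0\subseteq L$, and so $L=N$, which is absurd.

\smallskip
\emph{Step 4.} Choose a maximal $\cD$--submodule $L\subset N$. For $n\ge0$ put $L_n=\{x\in N\mid\cA_nx\subseteq L\}$, a $\cD$--submodule. If a $\cD$--submodule $L'$ strictly contains $L_n$, then $N=\cA_nL'+L$. By \eqref{eq.one},
\[
N=\cA_{-n}N\subseteq L'+\cA_{-n}L\subseteq L'+L_n=L'.
\]
So $L_n$ is maximal or equal to $N$. In either case it is saturated.

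The intersection of all the $L_n$ is $C_1$-stable. It is contained in $L_0=L$, which does not contain $N_0$, so it is zero by Step 1. By Step 2 some finite intersection of the $L_n$ is already zero. Thus $N$ embeds in a finite direct sum of simple $\cD$--modules.
\end{proof}

Theorems \ref{T1} and \ref{T2} are now proved. We record what they give after descent.

\begin{corollary}\label{cor.pure}
\textup{(a)} Let $R$ be an $F$-finite ring such that, for each maximal ideal $\fm$, the ring $R_\fm$ or its completion admits a pure homomorphism to one of the rings of Theorem \ref{T1}. Then $R_f=D_R\cdot\frac1f$ for every $f\in R$.

\textup{(b)} Let $R$ be a finitely generated algebra over a field $k$ with perfect closure $K$, such that the completions of $K\otimes_kR$ at maximal ideals have FFRT. Then the $D_{R|k}$--module $R_f$ is generated by $\frac1f$ and has finite length, for every $f\in R$.
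\end{corollary}

\begin{proof}
(a) The map from $R_\fm$ to its completion is pure, so Lemma \ref{lem.pure} gives the assertion for each $R_\fm$. The formation of $D_R^{(e)}$ commutes with localization. Hence the $R$--module $R_f/(D_R\cdot\frac1f)$ vanishes at every maximal ideal.

(b) We have $D_{K\otimes_kR}=K\otimes_kD_{R|k}$, and both properties descend from $K$ to $k$.
\end{proof}

\section{Two rings over which $R_f$ is not finitely generated}\label{sec.ex}

Let $k$ be algebraically closed of characteristic $p>0$ and let $A=k[x,y,z]$. Let $g\in A$ be a cubic form defining a smooth plane curve $\Gamma$, and put $B=A/gA$. Both examples rest on the fact that $B$ has no differential operators of negative degree. This goes back to Bernstein, Gelfand and Gelfand \cite{BGG} in characteristic zero; see \cite{Ma} for characteristic $p$. We include the argument in the proof of the lemma.

\begin{lemma}\label{lem.cubic}
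Let $q$ be a power of $p$, let $1\le a,b\le q$ and let $n\geq1$. Let $\eta:A\to B$ be an $A^q$-linear map with $\eta(g^nA)=0$ and $\eta(x^{q-a})=x^{q-b}$. Then $b\le a+3(n-1)$.
\end{lemma}

\begin{proof}
Replacing $\eta$ by a homogeneous component, we may assume that it has degree $a-b$. Let $i<n$ be the largest integer with $\eta(g^iA)\ne0$. The map $s\mapsto\eta(g^is)$ induces a non-zero $B^q$-linear endomorphism $\delta$ of $B$. This is a differential operator of degree $m=a-b+3i$, and it suffices to show that $m\geq0$.

Let $r$ be the order of $\delta$. The symbol of $\delta$ is a non-zero $B$-linear map $\operatorname{Sym}^r\Omega_{B|k}\to B$ of degree $m$. It induces a non-zero map $\operatorname{Sym}^r\mathcal E\to\mathcal O_\Gamma(m)$, where $\mathcal E$ is the sheaf associated to $\Omega_{B|k}$. By the Euler sequence, $\mathcal E$ is an extension of $\mathcal O_\Gamma$ by $\Omega_\Gamma\cong\mathcal O_\Gamma$. So $\operatorname{Sym}^r\mathcal E$ has a filtration with all quotients $\mathcal O_\Gamma$. Hence $\mathcal O_\Gamma(m)$ has a non-zero section, and $m\ge0$.
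\end{proof}

If $R_f$ is finitely generated over $D_R$, then it is generated by $f^{-a}$ for some $a\ge1$. To rule this out it suffices to find, for each $a$, some $b$ with $f^{-b}\notin D_R\cdot f^{-a}$.

\begin{proposition}\label{prop.nonlinear}
Let $S=A[w,t_1,t_2]$, and let $\sigma$ be the $A[w]$-algebra automorphism of order $p$ given by $\sigma(t_1)=t_1+g$ and $\sigma(t_2)=t_2+w$. Let $R$ be its ring of invariants. Then $R_x$ is not a finitely generated $D_R$--module.
\end{proposition}

\begin{proof}
The morphism $\Spec S\to\Spec R$ is \'etale off the fixed locus $g=w=0$, which has codimension two. So every $\delta\in D_R$ extends uniquely to a differential operator on the complement of this locus, and hence on $S$. By uniqueness the extension commutes with $\sigma$. Therefore $\delta$ preserves the ideal $\Tr(S)\subseteq R$, where $\Tr=\sum_{i=0}^{p-1}\sigma^i$. This ideal contains $\Tr(t_1^{p-1})=-g^{p-1}$.

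Let $\varepsilon:S\to B$ be the $A$-algebra map that kills $w,t_1,t_2$. Then $\varepsilon\sigma=\varepsilon$, so $\varepsilon$ kills $\Tr(S)$. Suppose that $\delta(x^{-a})=x^{-b}$. For large $q$, the map $\eta=\varepsilon\circ\delta|_A$ satisfies the hypotheses of Lemma \ref{lem.cubic} with $n=p-1$. Hence $b\le a+3(p-2)$.
\end{proof}

Singh and Swanson \cite{SS} gave a strongly $F$-regular hypersurface having a local cohomology module with infinitely many associated primes. So finite length was known to fail for such rings. The next example shows that finite generation fails too, even for an isolated singularity. The $F$-representation type of hypersurfaces of this shape was studied by Alhazmy and Katzman \cite{AK}.

\begin{proposition}\label{prop.freg}
The four-dimensional ring $R=A[u,v]/(uv-g)$ is strongly $F$-regular and has an isolated singularity. For $f=ux$, the $D_R$--module $R_f$ is not finitely generated.
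\end{proposition}

\begin{proof}
By the Jacobian criterion the origin is the only singular point. In particular $R_u$ is regular. By Glassbrenner's criterion \cite[Thm.~2.3]{Gl}, $R$ is then strongly $F$-regular provided that $u(uv-g)^{q-1}\notin(x^q,y^q,z^q,u^q,v^q)$ for some power $q$ of $p$. This holds for $q>3$, because the part of degree $q-2$ in $v$ is $u^{q-1}v^{q-2}g$.

View $R$ as the subring $A[u,g/u]$ of $R_u=A[u,u^{-1}]$. For $b\ge1$, the coefficient of $u^{-b}$ in any element of $R$ is divisible by $g$. Suppose that $\delta\in D_R$ satisfies $\delta(f^{-a})=f^{-b}$ with $a,b\geq1$. Choose $q\ge a,b$ such that $\delta$ is $R^q$-linear. For $s\in A$, let $\eta(s)\in B$ be the class of the coefficient of $u^{-b}$ in $\delta(su^{-a})$.

The map $\eta$ is $A^q$-linear. It kills $g^aA$, because $g^asu^{-a}=sv^a$ lies in $R$ and $\delta(R)\subseteq R$. Finally,
\[
\delta(x^{q-a}u^{-a})=x^q\delta(f^{-a})=x^{q-b}u^{-b},
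\]
so $\eta(x^{q-a})=x^{q-b}$. Lemma \ref{lem.cubic} gives $b\le 4a-3$.
\end{proof}

The proofs in Sections \ref{sec.inv} and \ref{sec.length} depend on the trace, and they leave the following undecided.

\medskip
\emph{Open Question.} Let $R$ be the ring of invariants of a reductive, but not linearly reductive, group acting linearly on a polynomial ring of characteristic $p>0$; for instance, let $R$ be a generic determinantal ring. Is $R_f$ generated by $\frac1f$ for every $f\in R$?

\end{document}
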